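\documentclass[a4paper,11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{defi}{Definition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\D}{div}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{\textsc{\Large\textbf{Optimal Growth Rates for Infinite Energy Plane Flows}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast kinetic energy can accumulate in a fixed ball, in a plane incompressible flow with bounded vorticity and no decay at infinity. We find the optimal exponent in two settings.

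For the unbounded Yudovich solutions of Cobb and Koch, which grow like $|x|^\alpha$ in the Morrey sense, the optimal rate is $t^{(1+\alpha)/(1-\alpha)}$. This exponent is half the one previously known, and linear growth does occur when $\alpha=0$. For spatially homogeneous random solutions of the Euler or Navier--Stokes equations, Zelik's linear bound improves almost surely to $t^{1/2+\epsilon}$. The exponent $1/2$ is optimal at every positive viscosity, even among ergodic solutions whose mean energy tends to zero. Whether a bounded initial velocity can produce linear growth is not decided here.
\end{abstract}

{\footnotesize\textbf{Mathematics Subject Classification (MSC2020):} 35Q31 (main), 35Q30, 35B40, 76B47, 76D06 (secondary).}

\section{Introduction}

This article is about the long time behavior of infinite energy solutions of
\begin{equation}\label{eq:NS}
\begin{cases}
\partial_t u+\D(u\otimes u)+\nabla\pi=\nu\Delta u\\
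\D(u)=0
\end{cases}
\qquad\text{in }\R_+\times\R^2 .
\end{equation}
These are the Euler equations if $\nu=0$ and the Navier--Stokes equations if $\nu>0$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ will always be bounded. Our object is the growth, as $t\to\infty$, of
\[
E_B(t)=\|u(t)\|_{L^2(B)},
\]
where $B\subset\R^2$ is a fixed ball.

\subsection{Presentation of the Problem}

When the total energy is infinite, the energy balance does not prevent $B$ from drawing on ever more distant parts of the fluid. For bounded data, the best available estimate is that of Zelik \cite{Z}, in the form given in \cite{CZ,G}:
\begin{equation}\label{eq:Zelik}
\|u(t)\|_{L^\infty}\le C\|u_0\|_{L^\infty}\big(1+t\|\omega_0\|_{L^\infty}\big).
\end{equation}
Cobb and Koch \cite{CK} solved the Euler equations globally in the larger class $Y_\alpha$ of divergence-free fields such that
\[
\|u_0\|_{Y_\alpha}:=\|\omega_0\|_{L^\infty}+\|u_0\|_{L^2_\alpha}<\infty,
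\qquad
\|f\|_{L^2_\alpha}:=\sup_{r\ge1}\frac{\|f\|_{L^2(B_r)}}{r^{1+\alpha}},
\]
for $0\le\alpha<\frac12$. They obtained the bound
\begin{equation}\label{eq:CKgrowth}
\|u(t)\|_{L^2_\alpha}=O\Big(t^{2\frac{1+\alpha}{1-\alpha}}\Big).
\end{equation}
Both \cite{G} and \cite{CK} raise the question of the optimality of \eqref{eq:Zelik}, and the same question may be asked of \eqref{eq:CKgrowth}.

A dimensional count suggests that the worst flow and a typical flow behave differently. A vortex dipole of size $L$ and unit vorticity has speed of order $L$ and energy of order $L^4$. The class $Y_0$ allows such a dipole at distance $L^2$ from the origin. If it is well aimed, it arrives at time $t\approx L$, and the growth is linear.

Suppose instead that dipoles are distributed in a translation invariant way, with unit energy density. There is one per area $L^4$, and each sweeps an area $L^2t$. A given point then waits until $t\approx L^2$, and the growth is $\sqrt t$. We will show that both counts give the correct exponent.

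\subsection{Previous and Related Results}

\subsubsection{Upper Bounds for Infinite Energy Solutions}

Global solutions with bounded velocity and vorticity were constructed by Serfati \cite{Serfati} for $\nu=0$, and by Giga, Matsui and Sawada \cite{GMS} for $\nu>0$. Sawada and Taniuchi \cite{ST} proved an exponential bound on the velocity. These arguments control the high frequencies by the vorticity and the low frequencies by the equation, and we use the same splitting.

The polynomial bounds \eqref{eq:Zelik} and \eqref{eq:CKgrowth} come from the energy balance on large balls. In both cases the radius must be of order $t^2$ when $\alpha=0$, and Gallay \cite{G} points out that a smaller radius would improve \eqref{eq:Zelik}. For viscous flows that are periodic in one direction, Gallay and Slijep\v{c}evi\'c \cite{GS} proved a bound that is uniform in time.

\subsubsection{Random Solutions}

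Translation invariant random solutions are the classical model of homogeneous turbulence; see Vishik and Fursikov \cite{VF} and Basson \cite{Basson}. Recently, Iyer, Lopes Filho and Nussenzveig Lopes \cite{IyLN} used the theory of \cite{CK} to treat random vorticity with no decay. We know of no earlier result on the almost sure growth in time of such flows at a fixed point. The idea of bounding a supremum in time by a time integral whose expectation is known is borrowed from the dynamics of infinite particle systems, as in Lanford \cite{Lanford}.

\subsubsection{Vortices near a Wall}

Our examples rely on two known mechanisms. The first, due to Turkington \cite{T}, is that nearly maximal energy keeps a vortex concentrated. The second is that positive vorticity drifts along a wall at a speed bounded from below; see Iftimie \cite{I} and Iftimie, Lopes Filho and Nussenzveig Lopes \cite{ILN}.

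The sizes and positions of our dipoles are those of the static example by which \cite{CK} shows that its embedding inequality is optimal. Infinite families of travelling pairs have also been used by del Pino, Musso and Wei \cite{dPMW}, to produce growth of $\nabla\omega$.

\subsection{Main Results and Overview of the Paper}

Our first result gives the exact growth rate in the class of Cobb and Koch.

\begin{thm}\label{t:Morrey}
Let $\nu=0$, $0\le\alpha<\frac12$ and $\beta=\frac{1+\alpha}{1-\alpha}$.
\begin{enumerate}[(i)]
\item Every Yudovich solution with $u_0\in Y_\alpha$ satisfies $\|u(t)\|_{L^2_\alpha}\le C(1+t)^\beta$, where $C$ depends only on $\alpha$ and $\|u_0\|_{Y_\alpha}$.
\item There are a smooth $u_0\in Y_\alpha$, a constant $c>0$ and times $t_N\to\infty$ such that, for every ball $B$,
\[
E_B(t_N)\ge c\,|B|^{1/2}\,t_N^{\beta}\qquad\text{for all large }N.
\]
\end{enumerate}
\end{thm}

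The next two results concern \emph{homogeneous solutions} (Definition \ref{d:hom}). These are random solutions whose law is invariant under space translations, with $|\omega|\le\lambda$ and
\[
\mathsf e:=\sup_{t\ge0}\EE|u(t,0)|^2<\infty .
\]
Every translation invariant random datum with uniformly bounded velocity and vorticity generates one. So does a random element of the hull of an almost periodic datum with bounded vorticity.

\begin{thm}\label{t:upper}
There is an absolute constant $C$ such that, for all $\nu\ge0$, every homogeneous solution satisfies
\begin{equation}\label{eq:max}
\PP\Big(\sup_{s\le t}\ \sup_{|x|\le V/(4\lambda)}|u(s,x)|>V\Big)\le C\,\frac{\mathsf e\,(1+\lambda t)}{V^2}
\qquad\text{for all }t,V>0 .
\end{equation}
Consequently, if $\phi\ge1$ is non-decreasing and $\int_0^\infty\phi^{-2}\dd t<\infty$, then almost surely
\[
\|u(t)\|_{L^\infty(B)}=o\big(\phi(t)\big)\qquad\text{for every ball }B.
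\]
\end{thm}

In particular $E_B(t)=o(\sqrt t\log t)$ almost surely. Up to the logarithm, this cannot be improved.

\begin{thm}\label{t:lower}
Let $\nu>0$ and $\epsilon>0$, and let $\phi\ge1$ be non-decreasing with $\phi(t)=o(\sqrt t)$. There is an ergodic homogeneous solution with mean zero, $|\omega|\le1$ and $\mathsf e\le\epsilon$, such that $\EE|u(t,0)|^2\to0$ as $t\to\infty$, and yet almost surely
\[
\limsup_{t\to\infty}\ \frac{1}{\phi(t)}\inf_{x\in B}|u(t,x)|=\infty\qquad\text{for every ball }B.
\]
\end{thm}

\begin{rmk}
These theorems do not settle the optimality of \eqref{eq:Zelik} in its original form, because the initial velocities in our two examples are unbounded. They show that linear growth is optimal when the initial energy is bounded only on average, and that bounded homogeneous data almost surely do not attain it in a fixed ball. For $\nu=0$ we prove that \eqref{eq:max} is sharp (Remark \ref{r:sharp}), but we do not prove the analogue of Theorem \ref{t:lower}.
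\end{rmk}

The proofs have three parts.

\medskip
\textbf{Upper bounds.} A velocity $V$ at one point forces a comparable velocity on a ball of radius $r\approx V/\lambda$. Pressure and advection accelerate the average over such a ball only at the rate (local energy density)$/r$. The expectation of this rate is at most a multiple of $\mathsf e\lambda/V$, which leads to \eqref{eq:max}. Part \textit{(i)} of Theorem \ref{t:Morrey} is a short consequence of the energy estimate of \cite{CK}.

\medskip
\textbf{Long flights.} Our dipoles must travel for $L$ or $L^2$ turnover times while being perturbed by the rest of the flow. Gr\"onwall estimates do not reach such times. We make the flow odd, so that a dipole becomes a single vortex next to a wall, and we use only conservation laws. The shape of the vortex is never tracked.

\medskip
\textbf{Superposition of scales.} In Theorem \ref{t:Morrey}, all the vortices have the same sign and run along the same wall. In Theorem \ref{t:lower}, each new generation must cross a plane filled with the previous ones, which have both signs and a far larger total mass. We clear a small fraction of the plane around the new vortices, and show that viscosity destroys the older ones before the two meet.

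\subsubsection*{Layout of the Paper}

Section \ref{s:tools} contains linear estimates, and Section \ref{s:def} defines the solutions we work with. The upper bounds are proved in Section \ref{s:upper}. Section \ref{s:wall} studies a vortex near a wall. The two examples are built in Sections \ref{s:Morrey} and \ref{s:hom}.

\section*{Notation and Conventions}

\begin{itemize}
\item We write $B_r=B(0,r)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $f_\pm=\max(\pm f,0)$.
\item For a doubly periodic function $f$, $\Av(f)$ is its mean value. The \emph{density} of a doubly periodic set is the mean value of its indicator function.
\item $\PP$ and $\EE$ denote probability and expectation, and $\mathbb P$ is the Leray projection.
\item Numbered constants $c_j,C_j$ are absolute and fixed. The constants $c,C$ may change from line to line.
\end{itemize}

\section{Function Spaces and Linear Estimates}\label{s:tools}

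Following \cite{CK}, we set $\|f\|_{L^2_\alpha(R)}=\sup_{r\ge R}r^{-1-\alpha}\|f\|_{L^2(B_r)}$. Let $G_\tau$ be the kernel of $e^{\tau\Delta}$ and $K_\tau$ that of $e^{\tau\Delta}\mathbb P\D$. We will use the classical bound on the Oseen kernel (see Chapter 11 of \cite{LR}):
\begin{equation}\label{eq:Oseen}
|K_\tau(x)|\le C\big(\sqrt\tau+|x|\big)^{-3}.
\end{equation}

\begin{lemma}\label{l:high}
Let $u$ be divergence-free, of polynomial growth, with bounded vorticity. Then $\|u-e^{r^2\Delta}u\|_{L^\infty}\le2r\|\omega\|_{L^\infty}$ for all $r>0$.
\end{lemma}

\begin{proof}
Since $\Delta u=\nabla^\perp\omega$, we have $e^{r^2\Delta}u-u=\int_0^{r^2}\nabla^\perp G_\tau*\omega\dd\tau$. Moreover $\|\nabla G_\tau\|_{L^1}=\frac12\sqrt{\pi/\tau}$.
\end{proof}

A \emph{channel} is a domain $(\R/X\Z)\times\,]0,h[$. Let $D$ be a channel or the half-plane $\{x_2>0\}$. For $f$ bounded with bounded support in $D$, let $\psi_f$ be its Green potential, so that $-\Delta\psi_f=f$ in $D$ and $\psi_f=0$ on $\partial D$. The associated velocity is
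\[
U[f]:=(\partial_2\psi_f,-\partial_1\psi_f).
\]
We extend $f$ and $\psi_f$ to $\R^2$ by odd reflection across the walls. Then $U[f]$ is a divergence-free field on $\R^2$ with vorticity $f$.

\begin{lemma}\label{l:channel}
In a channel of height $h$, let $\theta(x_1)$ be a periodic Lipschitz function with $|\theta'|\le1/h$. Then
\[
\|U[f]\|_{L^\infty}\le Ch\|f\|_{L^\infty}
\qquad\text{and}\qquad
\|e^\theta U[f]\|_{L^2(D)}\le h\|e^\theta f\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
The maximum principle gives $|\psi_f|\le h^2\|f\|_{L^\infty}$. The first bound then follows from Lemma \ref{l:high} with $r=h$. For the second, we write
\[
\int_De^{2\theta}|\nabla\psi_f|^2=\int_De^{2\theta}\psi_f\,\big(f-2\theta'\partial_1\psi_f\big).
\]
The Poincar\'e inequality in $x_2$ reads $\|e^\theta\psi_f\|_{L^2}\le\frac h\pi\|e^\theta\nabla\psi_f\|_{L^2}$. Hence $(\pi-2)\|e^\theta\nabla\psi_f\|_{L^2}\le h\|e^\theta f\|_{L^2}$.
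\end{proof}

\section{Definition of the Solutions}\label{s:def}

We first record what we need from \cite{CK} (the main theorem, Section 4.1 and Section 5). The energy estimate is proved there for regular solutions, and it passes to the limit in the construction of the general solution.

\begin{thm}[Cobb and Koch]\label{t:CK}
Let $\nu=0$ and $0\le\alpha<\frac12$. For each $u_0\in Y_\alpha$ there is a unique weak solution $u\in L^\infty_{\rm loc}(\R_+;Y_\alpha)$ such that $u(t)-u_0$ belongs to Chemin's space $\mathcal S'_h$ for all $t$. It is called the Yudovich solution, and its pressure is given by the Leray projection. Moreover:
\begin{enumerate}[(i)]
\item $\|\omega(t)\|_{L^\infty}\le\|\omega_0\|_{L^\infty}$, and $\|u(t)\|_{L^2_\alpha(R)}\le C_\alpha\|u_0\|_{L^2_\alpha}$ whenever $R\ge1$ and
\[
R^{1-\alpha}\ge C_\alpha\big(t+t^2\|\omega_0\|_{L^\infty}\big)\|u_0\|_{L^2_\alpha};
\]
\item for $\alpha<\gamma<1-\alpha$ and $t\ge0$, the map $u_0\mapsto u(t)$ is uniformly continuous for the $L^2_\gamma$ norm on bounded subsets of $Y_\alpha$.
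\end{enumerate}
\end{thm}

The only property of $\mathcal S'_h$ that we use is that it contains $L^2$. The next definition covers all values of $\nu$ at once.

\begin{defi}[Mild solution]\label{d:mild}
A continuous divergence-free field $u$ on $\R_+\times\R^2$ is a mild solution of \eqref{eq:NS} if, for every $T>0$, the function $\langle x\rangle^{-3}|u|$ is bounded and $\langle x\rangle^{-3}|u|^2$ is integrable on $[0,T]\times\R^2$, and if for all $\tau>0$ and $t\ge0$
\begin{equation}\label{eq:Duhamel}
e^{\tau\Delta}u(t)=G_{\tau+\nu t}*u(0)-\int_0^tK_{\tau+\nu(t-s)}*(u\otimes u)(s)\dd s .
\end{equation}
\end{defi}

Formula \eqref{eq:Duhamel} is Duhamel's formula with $e^{\tau\Delta}$ applied to it. It holds for Yudovich solutions, for the bounded solutions of \cite{GMS,G}, and for smooth periodic solutions with periodic pressure.

\begin{defi}[Homogeneous solution]\label{d:hom}
A homogeneous solution is a random mild solution whose law is invariant under space translations, such that $|\omega|\le\lambda$ almost surely for some constant $\lambda>0$, and such that $\mathsf e=\sup_t\EE|u(t,0)|^2$ is finite. It is ergodic if every translation invariant event has probability $0$ or $1$.
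\end{defi}

\begin{rmk}\label{r:exist}
The condition $\mathsf e<\infty$ can be checked on the data in two cases. In both, invariance of the law is propagated by uniqueness.

First, let $\nu\ge0$ and $|u_0|\le M$. Zelik's estimate, as stated in the introduction of \cite{G}, gives for each $t$ a radius $R$, depending only on $t,\nu,M,\lambda$, such that
\begin{equation}\label{eq:ul}
\sup_{s\le t}\sup_{x}\frac1{\pi R^2}\int_{B(x,R)}|u(s)|^2\le CM^2 .
\end{equation}
Taking expectations gives $\mathsf e\le CM^2$.

Second, let $\nu=0$ and let $u_0$ be ergodic with $\EE|u_0(0)|^2<\infty$. By the ergodic theorem, $u_0\in Y_0$ almost surely, and $\EE|u(t,0)|^2$ is the limit of the averages of $|u(t)|^2$ over large balls. By Theorem \ref{t:CK}, this limit is bounded independently of $t$.
\end{rmk}

\section{Upper Bounds}\label{s:upper}

\begin{proof}[Proof (of Theorem \ref{t:Morrey}, part (i))]
Constants may depend on $\alpha$ and $\|u_0\|_{Y_\alpha}$. By Theorem \ref{t:CK}, we have $\|u(t)\|_{L^2_\alpha(R)}\le C$ for $R=C(1+t)^{2/(1-\alpha)}\geq 1$. If $|x|\le R$ and $r\le R$, then $G_{r^2}(x-y)\le Cr^{-2}\langle y/R\rangle^{-4}$. Jensen's inequality and a sum over dyadic annuli give
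\[
|e^{r^2\Delta}u(t,x)|^2\le\frac C{r^2}\int\langle y/R\rangle^{-4}|u(t,y)|^2\dd y\le C\frac{R^{2+2\alpha}}{r^2}.
\]
We apply Lemma \ref{l:high} with $r=R^{(1+\alpha)/2}$ and obtain
\begin{equation}\label{eq:interp}
\|u(t)\|_{L^\infty(B_R)}\le CR^{\frac{1+\alpha}2}\le C(1+t)^\beta .
\end{equation}
This controls the balls of radius at most $R$ in the $L^2_\alpha$ norm. The larger balls are controlled by $\|u(t)\|_{L^2_\alpha(R)}$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{t:upper})]
Let $r=V/(4\lambda)$. For $|x|\le r$ and $\tau\ge r^2$ we have
\[
G_\tau(x-y)\le CG_{2\tau}(y)\qquad\text{and}\qquad|K_\tau(x-y)|\le C(r+|y|)^{-3}.
\]
Lemma \ref{l:high} and formula \eqref{eq:Duhamel} with $\tau=r^2$ therefore give
\begin{equation}\label{eq:pointwise}
\sup_{s\le t}\sup_{|x|\le r}|u(s,x)|\le\frac V2+C\sqrt{\mathcal M}+CJ,
\end{equation}
where
\[
\mathcal M=\sup_{R>0}\frac1{|B_R|}\int_{B_R}|u_0|^2,
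\qquad
J=\int_0^t\!\!\int\frac{|u(s,y)|^2}{(r+|y|)^3}\dd y\dd s .
\]
By homogeneity, $\EE J\le\pi\mathsf e t/r=4\pi\mathsf e\lambda t/V$. Wiener's maximal ergodic inequality \cite{W} states that $\PP(\mathcal M>m)\le C\mathsf e/m$. Together with Markov's inequality for $J$, this proves \eqref{eq:max}.

For the last assertion, fix $\delta>0$ and use \eqref{eq:max} with $t=2^{n+1}$ and $V=\delta\phi(2^n)$. The series $\sum2^n\phi(2^n)^{-2}$ converges, and the radii $V/(4\lambda)$ tend to infinity. By the Borel--Cantelli lemma, almost surely $\limsup\|u(t)\|_{L^\infty(B)}/\phi(t)\le\delta$ for every ball $B$. We let $\delta\to0$ along a sequence.
\end{proof}

\begin{rmk}
There is a deterministic version for any bounded datum. Center \eqref{eq:pointwise} at a variable point, and average $J$ over that point by means of \eqref{eq:ul}. This shows that the set $\{x:\sup_{s\le t}|u(s,x)|>V\}$ has upper density at most $C\|u_0\|_{L^\infty}^2(1+\lambda t)/V^2$. Thus \eqref{eq:Zelik} can be saturated at time $t$ only on a set of upper density $O(1/t)$.
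\end{rmk}

\section{Motion of a Concentrated Vortex along a Wall}\label{s:wall}

In this section, $D$ is either the half-plane or a channel $(\R/X\Z)\times\,]0,H[$ with $X\ge H\ge100$. A \emph{solution in $D$} is a smooth solution of \eqref{eq:NS} of the form $u=U[\omega]$. This form is preserved by the evolution, and $\omega$ vanishes on $\partial D$ because it is odd. In the half-plane we only use $\nu=0$ and compactly supported vorticities. Integrals are over $D$ unless otherwise indicated.

\subsection{Concentration and Velocity on the Wall}

We fix $a=e^{-500}$. No numerical value below is meant to be optimal.

\begin{defi}
A vorticity $\omega$ on $D$, with $u=U[\omega]$, is concentrated if
\[
\|\omega\|_{L^\infty}\le a^{-2},\quad\int|\omega|\le1.1,\quad\int x_2|\omega|\le2,\quad\int\omega_-\le0.01,\quad2\pi\int|u|^2\ge450 .
\]
\end{defi}

Fix a smooth function $\bar\omega$ which is radial about $e_2=(0,1)$ and supported in $B(e_2,a)$, with $0\le\bar\omega\le\frac12a^{-2}$ and $\int\bar\omega=1$. Then $\int x_2\bar\omega=1$. Comparison with the Green potential of the disc $B(e_2,1)\subset D$ shows that $2\pi\psi_{\bar\omega}\ge\log(1/a)$ on $B(e_2,a)$. Therefore
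\begin{equation}\label{eq:barE}
2\pi\int|U[\bar\omega]|^2=2\pi\int\psi_{\bar\omega}\,\bar\omega\ge500,
\end{equation}
and $\bar\omega$ is concentrated.

\begin{lemma}\label{l:conc}
There is an absolute constant $C_0\ge3$ such that every concentrated vorticity has the following properties.
\begin{enumerate}[(i)]
\item There is a point $z\in D$, with $z_2\le3.5$, such that
\[
\int_{B(z,1)\cap D}|\omega|\ge0.8
\qquad\text{and}\qquad
\int_{z_1-30}^{z_1+30}u_1(x_1,0)^2\dd x_1\ge\frac1{300}.
\]
\item $\int|u|^2\le C_0$, $\|u\|_{L^\infty}\le C_0$, and $|u(x)-u(y)|\le C_0|x-y|^{1/2}$ for $x,y\in\R^2$.
\item $\int|u_1(x_1,0)|\dd x_1\le1.1$ and, in a channel, $\int|u_1(x_1,H)|\dd x_1\le2/H$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with \textit{(iii)}. If $f\ge0$, then $\psi_f\ge0$, so $\partial_2\psi_f$ is non-negative on the bottom wall and non-positive on the top wall. By Green's formula, its $L^1$ norms on these walls are $\int(1-x_2/H)f$ and $\int(x_2/H)f$. In the half-plane the first norm is $\int f$. We apply this to $f=\omega_\pm$.

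Next, let $d$ be the distance from $x$ to $y$ in $D$. We claim that the Green function satisfies
\begin{equation}\label{eq:Green}
0\le2\pi\mathcal G(x,y)\le\log_+(1/d)+3y_2 .
\end{equation}
In the half-plane,
\[
2\pi\mathcal G=\tfrac12\log\Big(1+\frac{4x_2y_2}{d^2}\Big)\le\log\Big(1+\frac{2y_2}d\Big)\le\log_+(1/d)+2y_2 .
\]
In a channel, $\mathcal G$ is at most the sum of the half-plane Green functions over the translates $y+kXe_1$. The translates other than the nearest one add at most $2\pi^2x_2y_2/X^2\le y_2$ to $2\pi\mathcal G$. This proves \eqref{eq:Green}.

Let $Q=\sup_{z\in D}\int_{B(z,1)\cap D}|\omega|$. We have $\log_+(1/d)\le500\cdot\mathbf 1_{d<1}+\log_+(a/d)$, and the last term has integral at most $\pi a^2/2$ in $y$. Hence
\[
450\le2\pi\int|u|^2=2\pi\iint\mathcal G(x,y)\omega(x)\omega(y)\le6.6+1.1\Big(500\,Q+\frac\pi2\Big).
\]
It follows that $Q>0.8$, which provides the point $z$. The inequality $0.8(z_2-1)\le\int x_2|\omega|\le2$ gives $z_2\le3.5$.

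Since $Q\le1.1$, the same computation bounds $\int|u|^2$, and hence $\|e^\Delta u\|_{L^\infty}$. Lemma \ref{l:high} then bounds $\|u\|_{L^\infty}$. It also gives $|u(x)-u(y)|\le4ra^{-2}+C|x-y|/r$ for all $r>0$. We take $r=|x-y|^{1/2}$ to obtain \textit{(ii)}.

Finally, consider $k(x)=\log_+\big(30/|x-(z_1,-10)|\big)$. This function is subharmonic in $D$ and vanishes outside $\{|x_1-z_1|\le30,\ x_2\le20\}$. It satisfies $k\le\log3$ on $\overline D$ and $k\ge\log2$ on $B(z,1)$. Since $\psi_{\omega_+}\ge0$, Green's formula gives
\[
\int k\,\partial_2\psi_{\omega_+}(x_1,0)\dd x_1\ge\int k\,\omega_+\ge0.79\log2 .
\]
The corresponding integral for $\omega_-$ is at most $0.01\log3$. Therefore $\int k\,u_1(x_1,0)\dd x_1\ge0.53$. The Cauchy--Schwarz inequality completes the proof of \textit{(i)}, because $0.53^2/(60\log^23)>1/300$.
\end{proof}

The velocity on the wall determines the horizontal flux of vorticity. Indeed, $u_1\omega=\partial_1(u_1u_2)+\frac12\partial_2(u_2^2-u_1^2)$, so that
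\begin{equation}\label{eq:flux}
\int u_1\omega\dd x_2=\frac12u_1(x_1,0)^2-\frac12u_1(x_1,H)^2+\partial_1\int u_1u_2\dd x_2 .
\end{equation}
The second term on the right is absent in the half-plane.

\subsection{The Half-Plane}

We show that the vortex reaches a prescribed point of the wall, even if that point moves slowly away from it.

\begin{prop}\label{p:half}
There are absolute constants $c_1,C_1>0$ with the following property. Let $S\ge1$ and $0\le w\le c_1$. Let $u$ be a solution of the Euler equations in the half-plane whose initial vorticity is non-negative, concentrated, and supported in $\{-2S\le x_1\le0\}$. Then there is a time $t_*\le C_1S$ such that
\[
|u(t_*,x)|\ge2c_1\qquad\text{for }|x-wt_*e_1|\le c_1 .
\]
\end{prop}

\begin{proof}
The sign and the Lebesgue norms of $\omega$, the impulse $\int x_2\omega$ and the energy are conserved. Thus $\omega(t)$ is concentrated for all $t$. Let $z(t)$ be given by Lemma \ref{l:conc}.

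The mass of $\omega(t)$ in $\{x_1>wt\}$ is continuous and vanishes at $t=0$. Let $t_*\le\infty$ be the first time at which it equals $0.55$. For $t<t_*$, the ball $B(z(t),1)$ cannot be contained in $\{x_1>wt\}$, so $z_1(t)\le wt+1$.

Let $b=10^4C_0$. Choose $\varphi\in C^2(\R)$ with $0\le\varphi'\le1$ and $|\varphi''|\le2/b$, such that $\varphi(s)=s$ for $s\le31$ and $\varphi$ is constant for $s\ge31+b$. Set $\Phi(t)=\int\varphi(x_1-wt)\,\omega$. By \eqref{eq:flux} and Lemma \ref{l:conc}, if $c_1\le10^{-4}$ and $t<t_*$, then
\[
\Phi'(t)=\frac12\int\varphi'\,u_1(t,x_1,0)^2\dd x_1-\int\varphi''u_1u_2-w\int\varphi'\omega
\ge\frac1{600}-\frac{C_0}b-1.1\,w\ge10^{-3}.
\]
Since $\Phi(0)\ge-2.2\,S$ and $\Phi\le1.1(31+b)$, we obtain $t_*\le C_1S$.

At time $t_*$, each side of the line $x_1=wt_*$ carries a mass at most $0.55$. Hence $|z_1(t_*)-wt_*|\le1$, and $B(z(t_*),1)$ lies within distance $5$ of $x_*=wt_*e_1$. The part of this ball where $0<y_2\le a^2/4$ carries a mass at most $\frac12$. The Biot--Savart law gives
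\[
u_1(t_*,x_*)=\frac1\pi\int\frac{y_2}{|y-x_*|^2}\,\omega(t_*,y)\dd y\ge\frac{0.3\,a^2}{100\pi}.
\]
We conclude by the H\"older bound of Lemma \ref{l:conc}, taking $c_1$ small enough.
\end{proof}

\subsection{The Channel}

From now on we fix $H=10^4C_0$. In a channel we allow some viscosity, and we show that the vortex visits a fixed fraction of the plane, however long the channel is.

\begin{prop}\label{p:channel}
There is an absolute constant $c_2>0$ with the following property. Let $X\ge H$ and $0\le\nu X\le a^2$. Let $u$ be a solution in the channel whose datum satisfies $\|\omega_0\|_{L^\infty}\le a^{-2}$ and
\begin{equation}\label{eq:init}
\int|\omega_0|\le1.1,\quad\int x_2|\omega_0|\le1.5,\quad\int(\omega_0)_-\le\frac{0.01}H,\quad2\pi\int|u_0|^2\ge475 .
\end{equation}
Then the set of $x\in\R^2$ such that $|u(t,\cdot)|\ge c_2$ on $B(x,c_2)$ for some $t\le X$ has density at least $c_2$.
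\end{prop}

\begin{proof}
\textbf{STEP 1: the vorticity stays concentrated.} Write $\omega=\omega^+-\omega^-$, where $\omega^\pm\ge0$ solve the linear equation $\partial_tf+u\cdot\nabla f=\nu\Delta f$ with data $(\omega_0)_\pm$ and vanish on the walls. They lose mass only through the walls:
\begin{equation}\label{eq:outflow}
\int\omega^\pm(t)+\nu\int_0^t\!\!\int_{\partial D}|\partial_2\omega^\pm|=\int(\omega_0)_\pm .
\end{equation}
Together with the maximum principle, this propagates the bounds on $\|\omega\|_{L^\infty}$, $\int|\omega|$ and $\int\omega_-$. Since $\int u_2\omega=0$, we have
\begin{equation}\label{eq:impulse}
\frac{\rm d}{{\rm d}t}\int x_2\omega=\nu H\int\partial_2\omega(x_1,H)\dd x_1\le\nu H\int_{\partial D}|\partial_2\omega^-| .
\end{equation}
Hence $\int x_2|\omega|\le\int x_2\omega+2H\int\omega_-\le1.53$. Lastly, $2\pi\int|u|^2$ decreases at the rate $4\pi\nu\int\omega^2\le14\,\nu a^{-2}$, so it loses at most $14$ before time $X$. Thus $\omega(t)$ is concentrated for all $t\le X$.

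\medskip
\textbf{STEP 2: the flux through each vertical line is bounded.} Let $\mu=\int_0^H\omega\dd x_2$ and
\[
F(x_1)=\int_0^X\Big(\int_0^Hu_1\omega\dd x_2-\nu\partial_1\mu\Big)\dd t .
\]
The vorticity equation gives
\[
F'=\mu|_{t=0}-\mu|_{t=X}+\nu\int_0^X\big[\partial_2\omega\big]_{x_2=0}^{x_2=H}\dd t,
\]
so $\|F'\|_{L^1}\le3.3$ by \eqref{eq:outflow}. The mean value of $F$ is at most $1.1\,C_0$ in absolute value. Therefore $|F|\le3C_0$.

\medskip
\textbf{STEP 3: the visited set is large.} Let $g_j(x_1)=\int_0^Xu_1(t,x_1,j)^2\dd t$ for $j\in\{0,H\}$, and
\[
Z=\Big\{x_1\in\R/X\Z:\ \max_{t\le X}|u_1(t,x_1,0)|\ge10^{-3}\Big\}.
\]
Lemma \ref{l:conc} gives
\[
\int_Zg_0\ge\frac X{300}-\frac{1.1\,X}{1000}\ge\frac X{500}
\qquad\text{and}\qquad
\int g_H\dd x_1\le\frac{2C_0X}H .
\]
By \eqref{eq:flux}, we have $F=\frac12g_0-\frac12g_H+A'$, where $A=\int_0^X\big(\int u_1u_2\dd x_2-\nu\mu\big)\dd t$ satisfies $\|A\|_{L^1}\le C_0X$. We integrate this identity against $\chi=\big(1-{\rm dist}(\cdot,Z)/H\big)_+$ and find
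\[
\frac X{1000}\le\frac12\int\chi g_0\dd x_1\le3C_0\,\big|\{\chi>0\}\big|+\frac{2C_0X}H .
\]
The last term equals $X/5000$. So the $H$-neighborhood of $Z$ has length at least $cX$, and $Z$ contains at least $cX$ points $\xi_j$ at mutual distances at least $1$. Here $c>0$ is absolute.

By the H\"older bound, there is an absolute $\rho\in\,]0,\frac12[$ such that, for each $j$, we have $|u|\ge\frac12\cdot10^{-3}$ on $B(\xi_je_1,2\rho)$ at some time $t\le X$. The discs $B(\xi_je_1,\rho)$ are disjoint, and a period cell has area $2HX$. The result follows.
\end{proof}

\begin{rmk}\label{r:sharp}
Take $\nu=0$ and $\omega_0=\bar\omega$, and translate the solution by a vector chosen uniformly in a period cell. This gives a homogeneous solution with $\lambda=a^{-2}$ and $\mathsf e\le C_0/X$. For $t=X$ and $V=c_2/2$, the probability in \eqref{eq:max} is at least $c_2$. As $X$ is arbitrary, the factor $1+\lambda t$ in \eqref{eq:max} cannot be replaced by $o(\lambda t)$ for the Euler equations.
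\end{rmk}

\section{Optimal Growth in Morrey Spaces}\label{s:Morrey}

\begin{proof}[Proof (of Theorem \ref{t:Morrey}, part (ii))]
\textbf{STEP 1: the initial datum.} Let $\bar v=U[\bar\omega]$ in the half-plane. As a field on $\R^2$, it is smooth and has compactly supported vorticity of integral zero. Hence $|\bar v|\le C\langle x\rangle^{-2}$ and $|\nabla\bar v|\le C\langle x\rangle^{-3}$. For large sizes $L_n$ with $L_{n+1}\ge10L_n$, to be chosen below, we set
\[
R_n=L_n^{\frac2{1+\alpha}},\qquad v_n(x)=L_n\,\bar v\Big(\frac{x+R_ne_1}{L_n}\Big),\qquad\tilde v_n=v_n-v_n(0).
\]
By symmetry and positivity, $v_n(0)=V_ne_1$ with
\[
0\le V_n\le CL_n^3/R_n^2=CR_n^{\alpha}R_n^{(\alpha-1)/2}.
\]
On $B_{R_n/2}$ we have $|\nabla v_n|\le C(L_n/R_n)^3\le CR_n^{\alpha-1}$. Also $\|v_n\|_{L^2(\R^2)}=CR_n^{1+\alpha}$. Therefore
\begin{equation}\label{eq:vn}
\frac{\|\tilde v_n\|_{L^2(B_r)}}{r^{1+\alpha}}\le C
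\begin{cases}
(r/R_n)^{1-\alpha}&\text{if }r\le R_n/2,\\
(R_n/r)^{1+\alpha}+R_n^{(\alpha-1)/2}&\text{if }r\ge R_n/2 .
\end{cases}
\end{equation}
The sum of these bounds over $n$ is bounded uniformly in $r$. The vorticities of the $v_n$ have disjoint supports once $L_1$ is large. So the fields
\[
u_0^N=\sum_{n\le N}\tilde v_n\qquad\text{and}\qquad u_0=\sum_{n\ge1}\tilde v_n
\]
lie in a bounded subset of $Y_\alpha$ which does not depend on the choice of the $L_n$. They are smooth, because their vorticities are. If we fix $\gamma\in\,]\alpha,1-\alpha[$, then \eqref{eq:vn} also gives $\|\tilde v_n\|_{L^2_\gamma}\le CR_n^{\alpha-\gamma}$.

\medskip
\textbf{STEP 2: the largest dipole reaches the origin.} Let $W_N=\sum_{n\le N}V_n$, and let $v^N$ be the finite energy solution with datum $\sum_{n\le N}v_n$. By Galilean invariance and uniqueness, the Yudovich solution with datum $u_0^N$ is
\[
u^N(t,x)=v^N(t,x+W_Nte_1)-W_Ne_1 .
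\]
The rescaled field $L_N^{-1}v^N(t,L_Nx)$ is a solution in the half-plane. Set $S_N=R_N/L_N=L_N^{1/\beta}$. The initial vorticity of this solution is $\bar\omega(\cdot+S_Ne_1)$, plus a non-negative function with disjoint support whose mass and impulse are less than $0.1$. Adding a non-negative vorticity increases the energy, so the sum is concentrated.

We take $L_N$ so large that $w=W_N/L_N\le c_1$. Proposition \ref{p:half} gives a time $t_N\le C_1L_N^{1/\beta}$ such that
\begin{equation}\label{eq:arrival}
|u^N(t_N,x)|\ge c_1L_N\qquad\text{for }|x|\le c_1L_N .
\end{equation}

\medskip
\textbf{STEP 3: choice of the sizes.} The time $t_N$ depends only on $L_1,\dots,L_N$. By Theorem \ref{t:CK}, there is $\delta_N>0$ such that
\[
\|u_0-u_0^N\|_{L^2_\gamma}\le\delta_N\quad\Longrightarrow\quad\|u(t_N)-u^N(t_N)\|_{L^2(B_N)}\le1 .
\]
We choose each $L_n$ so large that, in addition, $\|\tilde v_n\|_{L^2_\gamma}\le2^{N-n}\delta_N$ for all $N<n$. Then \eqref{eq:arrival} gives $E_B(t_N)\ge c_1|B|^{1/2}L_N-1$ for every ball $B$ and all large $N$. This tends to infinity, so $t_N\to\infty$ by part \textit{(i)}. Since $L_N\ge(t_N/C_1)^\beta$, the proof is complete.
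\end{proof}

\begin{rmk}
The radius $R\approx t^{2/(1-\alpha)}$ in Theorem \ref{t:CK} is therefore optimal as well. If $\|u(t)\|_{L^2_\alpha(R(t))}$ stayed bounded for this solution with $R(t)=o(t^{2/(1-\alpha)})$, then the first inequality in \eqref{eq:interp} would give $E_{B_1}(t)=o(t^\beta)$.
\end{rmk}

\section{Optimal Growth of Homogeneous Solutions}\label{s:hom}

In this section $\nu>0$ is fixed. We call a datum \emph{admissible} if it has the form $v_0=-\nabla^\perp\psi_0$ with $\|\curl v_0\|_{L^\infty}<1$, where $\psi_0$ is smooth, odd in $x_2$, and periodic in $x_1$ and in $x_2$. An admissible datum generates a smooth periodic solution with mean zero, whose energy decreases to zero.

\subsection{Adding One Generation of Vortices}

\begin{prop}\label{p:step}
Let $v_0$ be admissible and $\eta>0$. There is $\varrho>0$ such that, for arbitrarily large $T$, one can find an admissible $u_0$ with the following properties:
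\begin{enumerate}[(i)]
\item its periods are multiples of those of $v_0$, and $\Av|u_0-v_0|^2\le\eta$;
\item the set of $x$ such that $|u(t,\cdot)|\ge\varrho\sqrt T$ on $B(x,\varrho\sqrt T)$ for some $t\le T$ has density at least $c_2$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{STEP 1: the new datum.} Let $X'$ and $2H'$ be the periods of $\psi_0$. Fix $\kappa\in\,]0,a^2]$ such that $2\nu\sqrt\kappa\le a^2$ and $4C_0\sqrt\kappa\le\eta$. Let $L$ be large, with $HL\in H'\N$. Choose
\[
X\in\big[\kappa^{3/2}L^2,\,2\kappa^{3/2}L^2\big]\qquad\text{with}\qquad XL\in X'\N .
\]
We work in the channel of length $XL$ and height $HL$, and we represent $x_1$ by $|x_1|\le XL/2$. In this proof, constants may depend on $v_0$, $\nu$ and $\kappa$, but not on $L$.

Let $d=L^{5/2}$. Let $\chi(x_1)$ be a smooth periodic cut-off with values in $[0,1]$, equal to $0$ for $|x_1|\le d$ and to $1$ for $|x_1|\ge2d$, with $|\chi^{(j)}|\le C_jd^{-j}$. We define
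\[
u_0=p_0+q_0,\qquad p_0=-\nabla^\perp(\chi\psi_0),\qquad q_0=U\big[\kappa\bar\omega(\cdot/L)\big].
\]
The vorticities of $p_0$ and $q_0$ have disjoint supports. They are bounded by $\|\curl v_0\|_{L^\infty}+C/d$ and by $\frac12$ respectively. So $u_0$ is admissible for large $L$. Moreover,
\[
\Av|p_0-v_0|^2\le\frac{Cd}{XL}\le CL^{-1/2}
\qquad\text{and}\qquad
\Av|q_0|^2\le\frac{C_0\kappa^2L^2}{X}\le\frac\eta4 .
\]
This proves \textit{(i)}.

\medskip
\textbf{STEP 2: the old vortices disappear.} Split $\omega=f+g$, where $f$ and $g$ solve the linear advection-diffusion equation with drift $u$ and data $\curl p_0$ and $\curl q_0$. Both vanish on the walls, and $0\le g\le\frac12\kappa a^{-2}$ in the channel. By Lemma \ref{l:channel}, $\|u\|_{L^\infty}+\|U[g]\|_{L^\infty}\le CL$.

We compare $f$ with $\varpi=\curl p$, where $p$ is the solution of \eqref{eq:NS} with datum $p_0$ alone. This solution lives in a channel of fixed height $H'$, and $|\varpi|\le1$. Lemma \ref{l:channel} gives $\|p\|_{L^\infty}\le C$. The gradient estimate for parabolic equations with bounded drift then gives $\|\nabla\varpi\|_{L^\infty}\le C$. The Poincar\'e inequality gives
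\begin{equation}\label{eq:decay}
\|\varpi(t)\|_{L^2}\le e^{-\nu\pi^2t/H'^2}\|\varpi(0)\|_{L^2}\le CL^2e^{-ct}.
\end{equation}

We next show that $\varpi$ and $U[g]$ barely overlap. Let $\sigma=1/(HL)$ and $\theta=\sigma\min(|x_1|,d)$. Integration by parts yields
\[
\frac{\rm d}{{\rm d}t}\|e^\theta g\|_{L^2}^2\le2\big(\sigma\|u\|_{L^\infty}+\nu\sigma^2\big)\|e^\theta g\|_{L^2}^2\le C\|e^\theta g\|_{L^2}^2 .
\]
Since $\|e^\theta g(0)\|_{L^2}\le CL$, Lemma \ref{l:channel} gives $\|e^\theta U[g]\|_{L^2}\le CL^2e^{Ct}$.

In the region $|x_1|\le d$, the function $2e^{Ct-\sigma d}\cosh(\sigma x_1)$ is a supersolution of the equation for $\varpi$. It dominates $|\varpi|$ at $t=0$ and on $|x_1|=d$. Hence $|\varpi|\le2e^{Ct+\theta-\sigma d}$ in this region, and the same bound is trivial outside it. Combining the two estimates, we obtain
\begin{equation}\label{eq:overlap}
\|\varpi\,U[g]\|_{L^2}\le CL^2\exp\big(Ct-L^{3/2}/H\big).
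\end{equation}

The difference $\zeta=f-\varpi$ vanishes initially. Since $u=p+U[\zeta]+U[g]$, it solves
\[
\partial_t\zeta+u\cdot\nabla\zeta-\nu\Delta\zeta=-U[\zeta]\cdot\nabla\varpi-\D\big(\varpi\,U[g]\big).
\]
Lemma \ref{l:channel} gives $\|U[\zeta]\|_{L^2}\le HL\|\zeta\|_{L^2}$, and so
\[
\frac{\rm d}{{\rm d}t}\|\zeta\|_{L^2}^2\le CL\|\zeta\|_{L^2}^2+C\|\varpi\,U[g]\|_{L^2}^2 .
\]
Set $t_0=L^{1/4}$. By \eqref{eq:overlap} and Gr\"onwall's lemma, for $t\le t_0$ and large $L$,
\begin{equation}\label{eq:zeta}
\|\zeta(t)\|_{L^2}\le CL^3\exp\big(CL^{5/4}-L^{3/2}/H\big)\le e^{-L}.
\end{equation}
We now use Nash's estimate \cite{Nash}, $\|f(t_0)\|_{L^\infty}\le C\|f(t_0-1)\|_{L^2}$. Its constant depends neither on the divergence-free drift nor on the large periods. With \eqref{eq:decay} and \eqref{eq:zeta}, it gives
\begin{equation}\label{eq:gone}
\|f(t_0)\|_{L^\infty}\le\exp\big(-cL^{1/4}\big).
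\end{equation}

\medskip
\textbf{STEP 3: the new vortex survives.} At time $0$ we have $\int g=\kappa L^2$ and $\int x_2g=\kappa L^3$. By \eqref{eq:barE}, we also have $2\pi\|U[g]\|_{L^2}^2\ge500\kappa^2L^4$. The mass of $g$ does not increase.

Let $u'=u-U[g]=p+U[\zeta]$. By \eqref{eq:zeta}, $\int|u'|g\le CL^2$ for $t\le t_0$. The self-induced field $U[g]$ changes neither the impulse nor the energy of $g$. As in \eqref{eq:impulse}, viscosity can only decrease the impulse. Therefore
\[
\frac{\rm d}{{\rm d}t}\int x_2g\le\int u_2'\,g\le CL^2,
\qquad
\frac{\rm d}{{\rm d}t}\|U[g]\|_{L^2}^2=2\int g\,u'\cdot\nabla\psi_g-2\nu\int g^2\ge-CL^3 .
\]
Up to time $t_0$, the impulse grows and the energy decays by a relative amount $O(L^{-3/4})$ at most.

\medskip
\textbf{STEP 4: rescaling.} The field
\[
\tilde u(s,x)=\frac1{\kappa L}\,u\Big(t_0+\frac s\kappa,\,Lx\Big)
\]
is a solution in the channel of length $X$ and height $H$, with viscosity $\tilde\nu=\nu/(\kappa L^2)$. We have $\tilde\nu X\le2\nu\sqrt\kappa\le a^2$. By \eqref{eq:gone} and Step 3, for large $L$ its initial vorticity is bounded by $a^{-2}$ and satisfies \eqref{eq:init}.

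We apply Proposition \ref{p:channel} to $\tilde u$. Since $t_0+X/\kappa\le L^2$, this proves \textit{(ii)} with $T=L^2$ and $\varrho=c_2\kappa$.
\end{proof}

\subsection{Passage to the Limit}

The next lemma ensures that later generations do not undo the work of earlier ones.

\begin{lemma}\label{l:stab}
Let $v_0$ be admissible and $T,\delta>0$. There is $\eta>0$ such that, if $u_0$ is admissible and satisfies point \textit{(i)} of Proposition \ref{p:step}, then the difference $w=u-v$ of the solutions satisfies
\[
\sup_{t\le T}\Av|w(t)|^2\le\delta^2
\qquad\text{and}\qquad
\Av\Big(\sup_{t\le T}\sup_{y\in\R^2}\frac{|w(t,\cdot+y)|}{\langle y\rangle^3}\Big)\le\delta .
\]
\end{lemma}

\begin{proof}
The energy estimate for $w$ gives $\Av|w(t)|^2\le\eta\exp\big(2\int_0^T\|\nabla v\|_{L^\infty}\big)$. The exponential does not depend on $u_0$ or on its periods, which proves the first bound.

Let $r=\min(1,\delta/8)$. For $r^2\le\tau\le1+\nu T$, we have $G_\tau(z)+|K_\tau(z)|\le C\langle z\rangle^{-3}$, with $C=C(r,\nu,T)$. Also $\langle z+y\rangle^{-3}\le C\langle y\rangle^3\langle z\rangle^{-3}$. Lemma \ref{l:high} and \eqref{eq:Duhamel} then give, for $t\le T$,
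\[
\frac{|w(t,\cdot+y)|}{\langle y\rangle^3}\le4r+C\,\langle\cdot\rangle^{-3}*\Big(|w(0)|+\int_0^T|w|\,\big(|w|+2|v|\big)\dd s\Big).
\]
The right side does not depend on $(t,y)$. Its mean value is at most $\delta$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{t:lower})]
\textbf{STEP 1: the sequence of periodic solutions.} We start from $u^0=0$ and $T_0=0$. Suppose that $u^n$ and $T_n$ have been constructed. Choose $S_n\ge T_n+n$, larger than the previous $S_m$, such that $\Av|u^n(S_n)|^2\le4^{-n}$. Let $\eta_n\le4^{-n-1}\epsilon$ be given by Lemma \ref{l:stab} for the datum $u^n(0)$, the time $S_n$ and $\delta=2^{-n}\langle n\rangle^{-3}$.

We apply Proposition \ref{p:step} with $\eta=\eta_n$. Since $\phi(T)=o(\sqrt T)$, we may take $T=T_{n+1}$ so large that $\varrho\sqrt T\ge(n+1)\phi(T)+1$. This defines $u^{n+1}$.

\medskip
\textbf{STEP 2: the random solution.} Let $\Gamma_n$ be the period lattice chosen for $u^n$, so that $\Gamma_{n+1}\subset\Gamma_n$. Let $\Omega$ be the compact group of compatible sequences $\xi_n\in\R^2/\Gamma_n$, with its Haar probability measure. The image of $\R^2$ in $\Omega$ is dense, so $\R^2$ acts ergodically by translations. Each $\xi_n$ is uniformly distributed. We set
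\[
\mathbf u^n(t,x)=u^n(t,x+\xi_n).
\]
By construction,
\begin{equation}\label{eq:Cauchy}
\begin{gathered}
\sup_{t\le S_n}\EE\big|\mathbf u^{n+1}-\mathbf u^n\big|^2(t,x)\le4^{-n}\quad\text{for all }x,\\
\EE\sup_{t\le S_n}\sup_x\frac{|\mathbf u^{n+1}-\mathbf u^n|(t,x)}{\langle x\rangle^3}\le\frac{2^{-n}}{\langle n\rangle^3}.
\end{gathered}
\end{equation}
So, almost surely, $\mathbf u^n$ converges to a continuous field $u$. On each $[0,T]\times\R^2$, the convergence holds uniformly with the weight $\langle x\rangle^{-3}$, and in $L^2(\langle x\rangle^{-3}\dd x\dd t)$. In view of \eqref{eq:Oseen}, we may pass to the limit in \eqref{eq:Duhamel}. Thus $u$ is a mild solution with $|\omega|\le1$, and its law is translation invariant and ergodic.

For fixed $(t,x)$, the convergence also holds in $L^2(\Omega)$. It follows that $u$ has mean zero, that $t\mapsto\EE|u(t,0)|^2$ is non-increasing, and that $\sqrt{\mathsf e}\le\sum\sqrt{\eta_n}\le\sqrt\epsilon$. Moreover $\big(\EE|u(S_n,0)|^2\big)^{1/2}\le3\cdot2^{-n}$, so the mean energy tends to zero.

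\medskip
\textbf{STEP 3: almost sure growth.} For $n\ge1$, let $A_n$ be the event that $|\mathbf u^n(t,\cdot)|\ge n\phi(T_n)+1$ on $B_n$ for some $t\le T_n$. By Proposition \ref{p:step}, $\PP(A_n)\ge c_2$. Hence infinitely many $A_n$ occur with probability at least $c_2$. By \eqref{eq:Cauchy},
\[
\PP\Big(\sup_{t\le T_n}\sup_{x\in B_n}|u-\mathbf u^n|>1\Big)\le2^{1-n},
\]
and almost surely only finitely many of these exceptional events occur.

Therefore, with probability at least $c_2$, there are infinitely many $n$ and times $t_n\le T_n$ such that $|u(t_n,\cdot)|\ge n\phi(t_n)$ on $B_n$. These times tend to infinity, since $u$ is continuous and $\phi\ge1$. So the event
\[
\Big\{\limsup_{t\to\infty}\frac1{\phi(t)}\inf_B|u(t,\cdot)|=\infty\ \text{ for every ball }B\Big\}
\]
has positive probability. It is translation invariant, so it has probability one.
\end{proof}

\end{document}
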